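# Pure Point Spectrum of the Maxwell Equations for a Transparent Stratified Medium in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Maxwell equations in $\mathbb R^3$ for a lossless, non-magnetic medium whose permittivity tensor depends on one coordinate only. Such a medium is invariant under all translations along the layers, yet we show that it can confine light in all three directions. For every small $\delta>0$ we construct a smooth real symmetric permittivity within $2\delta$ of vacuum for which the spectrum is pure point on a whole cone of directions of aperture $c\delta$ around the normal, at all frequencies. The eigenvalues are dense in $\mathbb R$, and every wave packet in the cone stays localized for all times. The aperture has the optimal order: for every stratified medium this close to vacuum, the spectrum is absolutely continuous outside a cone of aperture $C\delta$.

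## 1 Introduction

This paper is about finite-energy solutions of
$$\nabla\times\nabla\times E-\omega^2\epsilon(x_1)E=0,\qquad \nabla\cdot(\epsilon E)=0,\qquad x\in\mathbb R^3. \tag{1.1}$$
Dohnal, Plum, Schmidt and Wood [6] analysed (1.1) for scalar dispersive permittivities and identified spectrum due to radiation across and along the layers. They expect no fully localized solutions, because nothing in the medium singles out a position along the layers. They exclude eigenvalues of finite multiplicity and conjecture that there are no eigenvalues at all outside an exceptional set of frequencies.

Much evidence supports the principle that invariance along the layers forces waves to escape. Absolute continuity is classical for isotropic stratified media which stabilize at infinity [20]. It holds for isotropic media that are periodic in some directions and stabilize rapidly in the others [9]. It also holds for anisotropic media in a cylinder that are invariant along its axis [8]. In randomly layered media, waves are localized across the layers but travel along them [10]. Periodic anisotropic stacks can freeze light at special frequencies and directions [7], but the frozen modes have infinite energy. Eigenvalues do occur for a Drude half-space, at frequencies where a coefficient vanishes or the two media have opposite coefficients [5]. We know of no earlier example of a non-zero eigenvalue of (1.1) with bounded, uniformly positive $\epsilon$.

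We show that the principle fails under arbitrarily weak birefringence, and that the bound states can even be complete in an open region of phase space. Our permittivity is a tensor, so the result concerns the principle behind the conjecture in [6] and not its scalar formulation.

The construction uses several known ideas.

- Producing embedded eigenvalues by a sequence of weak mirrors goes back to Naboko [13] and Simon [18].
- Steering a continuum of systems by one control is the ensemble control of Li and Khaneja [11]; see also [1].
- The cancellation of errors by Pauli conjugates comes from inverse-free Solovay–Kitaev algorithms [4, 17].
- The local model in Section 4.2 is that of conical refraction [3].

The new ingredients are a cancellation of diffraction to all orders at polynomial cost in thickness, and an exhaustion argument which gives completeness.

### 1.1 The Mathematical Setting

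Let $\epsilon(x_1)$ be a measurable real symmetric $3\times3$ matrix with $0<\epsilon_{\min}\le\epsilon\le\epsilon_{\max}$. On $\mathcal H=L^2(\mathbb R^3)^6$, with $\|(E,H)\|^2=\int\epsilon E\cdot\overline E+|H|^2$, the operator
$$M(E,H)=(i\epsilon^{-1}\nabla\times H,\,-i\nabla\times E),\qquad D(M)=H(\mathrm{curl})\times H(\mathrm{curl}),$$
is self-adjoint. If $Mu=\omega u$ with $\omega\ne0$, the electric part of $u$ solves (1.1).

The Fourier transform $f\mapsto\hat f$ in $x_\parallel=(x_2,x_3)$ gives $M=\int^\oplus M(k)\,dk$, where $k=(k_2,k_3)$. For a Borel set $\Sigma$ of pairs $(k,\omega)$, with sections $\Sigma_k$, put
$$\mathsf P(\Sigma)=\int^\oplus 1_{\Sigma_k}(M(k))\,dk,\qquad \mu_f(\Sigma)=\|\mathsf P(\Sigma)f\|^2 .$$
The range of $\mathsf P(\Sigma)$ reduces $M$. In vacuum, $|k|/|\omega|$ is the sine of the angle between the direction of propagation and the normal.

### 1.2 Main Results

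**Theorem A (localization).** *There are $c_0,C_0>0$ with the following property. For every $\delta\in(0,c_0]$ there is a smooth real symmetric $\epsilon(x_1)$ with $|\epsilon-I|\le2\delta$, all of whose derivatives tend to zero at infinity, such that the following holds for*
$$\mathcal H_{\rm loc}:=\operatorname{Ran}\mathsf P(\{|k|<c_0\delta|\omega|\}).$$

*(a) (**completeness**) $\mathcal H_{\rm loc}$ has an orthonormal basis of eigenfunctions of $M$.*

*(b) (**eigenvalues**) The corresponding eigenvalues are dyadic rationals, have infinite multiplicity, and are dense in $\mathbb R$.*

*(c) (**confinement and revivals**) Every $f\in\mathcal H_{\rm loc}$ satisfies*
$$\lim_{r\to\infty}\ \sup_{t\in\mathbb R}\int_{|x|>r}|e^{-itM}f|^2\,dx=0,\qquad \lim_{n\to\infty}e^{-2\pi i2^nM}f=f .$$

*(d) (**radiation**) On $\operatorname{Ran}\mathsf P(\{|k|>C_0\delta|\omega|>0\})$ the spectrum of $M$ is purely absolutely continuous and equals $\mathbb R$.*

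The absolute continuity in (d) is a general fact.

**Theorem B (absolute continuity).** *Let $\epsilon$ be as in Section 1.1 and put $\delta_\epsilon=\operatorname{ess\,sup}|(\epsilon_{12},\epsilon_{13})|$. There is $C=C(\epsilon_{\min},\epsilon_{\max})$ such that $M$ is purely absolutely continuous on $\operatorname{Ran}\mathsf P(\{\omega\neq0,\ |k|>C\delta_\epsilon|\omega|\})$.*

Hence the aperture in Theorem A is optimal up to a constant, and anisotropy is necessary within this class of media. We do not determine the spectral type between the two cones, and we obtain no rate of decay along the layers.

Theorem B is proved in Section 3. In Section 4 we build slabs which carry one chosen polarization with a pure time delay and no diffraction. In Section 5 we alternate these slabs with weak mirrors. This traps a fixed fraction of the remaining energy at frequencies independent of $k$, and repetition traps all of it.

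## 2 Preliminaries

Except in Section 3, we assume $|\epsilon-I|\le2\delta\le 2c_0$, where $c_0$ is a small absolute constant. We write $x$ for $x_1$ and put
$$k=\omega p,\qquad z=(p,\omega),\qquad R=c_0\delta,\qquad \mathcal Z=\{|p|<R,\ p_2>0,\ \omega>0\}.$$
Sets and functions in $z$ are identified with their counterparts in $(k,\omega)$. Squares and cubes are closed and parallel to the axes of $z$.

### 2.1 Transformation of the Problem

For a solution $u=(E,H)$ of $(M(k)-\omega)u=0$, the normal components are given by
$$H_1=p_2E_3-p_3E_2,\qquad(\epsilon E)_1=p_3H_2-p_2H_3. \tag{2.1}$$
The four tangential components solve a first-order system [2]. Put $q=\sqrt{1-|p|^2}$ and $\mathbf n_\pm=(\pm q,p)$. Define real isometries $V_\pm:\mathbb C^2\to\mathbf n_\pm^\perp$ by
$$V_\pm w=\Big(\mp p\cdot w,\ w-\frac{p\cdot w}{1+q}\,p\Big).$$
We describe the tangential part of $u$ by the vector $\psi=(\psi^+,\psi^-)\in\mathbb C^2\oplus\mathbb C^2$ for which it equals the tangential part of
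$$(2q)^{-1/2}\sum_\pm\big(V_\pm\psi^\pm,\ \mathbf n_\pm\times V_\pm\psi^\pm\big).$$
With $J=\operatorname{diag}(I,-I)$, the normal flux is $\mathbf e_1\cdot(E\times\overline{\tilde H}+\overline{\tilde E}\times H)=\tilde\psi^*J\psi$. Green's formula on an interval $(a,b)$ reads
$$\langle M(k)u,\tilde u\rangle-\langle u,M(k)\tilde u\rangle=-i\,[\tilde\psi^*J\psi]_a^b. \tag{2.2}$$
The system becomes
$$\psi'=i\omega J\mathcal A(\epsilon(x),p)\psi, \tag{2.3}$$
where $\mathcal A$ is analytic, Hermitian for real arguments, and $\mathcal A(I,p)=qI$. By (2.1), $|u|$ and $|\psi|$ are comparable.

If $u$ is a solution for $\epsilon=I+G$ and $\tilde u$ is a solution in vacuum, then $(\tilde\psi^*J\psi)'=i\omega\,\overline{\tilde E}\cdot GE$. Hence, with the $3\times4$ matrix $V=(V_+\ V_-)$,
$$\mathcal A(I+G,p)=qI+\tfrac1{2q}V^\top GV+O(|G|^2). \tag{2.4}$$
The remainder vanishes if $G\mathbf e_1=0$.

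The spectrum of $J\mathcal A$ consists of two groups, near $q$ and near $-q$. Their Riesz projections give an analytic $J$-unitary matrix $\Phi(\epsilon,p)$, equal to $I$ whenever $\mathcal A=qI$, such that
$$\Phi^{-1}J\mathcal A\Phi=\operatorname{diag}(Q_+,-Q_-),\qquad Q_\pm(I+G,p)=qI+\tfrac1{2q}V_\pm^\top GV_\pm+O(|G|^2). \tag{2.5}$$
The matrices $Q_\pm$ are Hermitian. We put $Y_\pm(G)=\pm\frac{i\omega}{2q}V_\pm^\top GV_\pm$.

### 2.2 Notation and Estimates for Slowly Varying Layers

Throughout, $K\subset\mathcal Z$ is compact and $N$ is a large parameter. A family of functions is *of class $\mathcal S_N$* if $|\partial_z^\nu F|\le C_\nu N^{|\nu|}$ for all $\nu$. We write $F\equiv\tilde F$ if $\sup|F-\tilde F|\le C_AN^{-A}$ for every $A$.

Constants, including lower bounds on $N$, may depend on $\delta$, on $K$ and on the constants $C_\nu$ of the data, but not otherwise on the data. If for each $A$ a construction achieves accuracy $N^{-A}$ for large $N$, then it achieves $\equiv$ when $A$ is allowed to grow slowly with $N$.

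A *slab* is a smooth profile on a bounded interval which equals $I$ near both ends. Fix a smooth $\varrho:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $\int\varrho=\frac12$. The *layer* $(G,h,t)$ is the slab consisting of the ramp $I+\varrho(hx)G$ on $[0,1/h]$, a plateau $I+G$ of thickness $t\ge0$, and the reversed ramp.

**Lemma 2.1.** *On $K$, up to an error $O(h^\infty)$ uniform in $G$ and $t$, the transfer matrix of the layer is block diagonal with blocks*
$$U_\pm^\downarrow\exp\big(\pm i\omega tQ_\pm(I+G,p)\big)U_\pm^\uparrow .$$
*The matrices $U=U_\pm^\uparrow,U_\pm^\downarrow$ are unitary, independent of $t$, and satisfy $|\partial_z^\nu U|\le C_\nu h^{-|\nu|}$. For small $h$ we have $|\psi(x)|\le2|\psi(0)|$ in the layer. If $G=hG_0$ with $G_0$ bounded, then*
$$e^{\mp i\omega q/h}U=\exp\big(\tfrac12Y_\pm(G_0)\big)+O(h)\quad\text{in }C^\infty.$$

*Proof.* We use the standard adiabatic reduction (cf. [14]). Let $s=hx$ and $\Lambda=i\omega\operatorname{diag}(Q_+,-Q_-)$. On a ramp, $\Phi^{-1}\psi$ solves a system with coefficient $\Lambda-h\Phi^{-1}\partial_s\Phi\in\mathfrak u(2,2)$.

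A change of frame $\exp(h^jX_j(s))$, with $X_j\in\mathfrak u(2,2)$ off-diagonal, adds $h^j[\Lambda,X_j]+O(h^{j+1})$ to the coefficient. Since $\operatorname{ad}\Lambda$ is invertible on off-diagonal matrices, we can remove the off-diagonal terms of orders $j=1,2,\dots$ in turn. Each $X_j$ is smooth in $(s,z,G)$ and vanishes near $s=0,1$ and for $G=0$.

After Borel summation the coefficient is $\Lambda+hD+O(h^\infty)$. Here $D$ is smooth, block diagonal, skew-Hermitian, and $O(|G|)$ with all derivatives. Let $U$ be the propagator of $\Lambda+hD$ across the ramp. Duhamel's formula gives the error estimate and the derivative bounds. On the plateau, (2.5) is exact.

If $G=hG_0$, remove the factor $e^{\pm i\omega qx}$. In the variable $s$, the coefficient on the rising ramp is then $\varrho(s)Y_\pm(G_0)+O(h)$, and likewise on the falling one. ∎

A slab is called *reflectionless* if it consists of vacuum and at most $N^{O(1)}$ layers with $h\le1/N$. By Lemma 2.1 its transfer matrix is $\equiv$ a block diagonal unitary matrix, and $|\psi(x)|\le3|\psi(0)|$ inside it.

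### 2.3 Estimates for the Spectral Measure

The media we construct equal $I$ near $0$ and satisfy
$$\epsilon(-x)=\mathsf R\epsilon(x)\mathsf R,\qquad \mathsf R=\operatorname{diag}(-1,1,1).$$
It therefore suffices to define them for $x\ge0$. The map $(\psi^+,\psi^-)(x)\mapsto(\psi^-,\psi^+)(-x)$ preserves (2.3). We call a solution, and its initial vector, *even* or *odd* if $\psi^-(0)=\psi^+(0)$ or $\psi^-(0)=-\psi^+(0)$, respectively. Such solutions have zero flux, so $|\psi^+(x)|=|\psi^-(x)|$ for all $x$.

Let $f\in C_c^\infty(\mathbb R^3)^6$ be supported in $|x_1|<L$.

**Lemma 2.2.** *Let $\chi\in C_c^\infty(\mathcal Z)$. If two media agree on $[-L,L]$, their values of $\int\chi\,d\mu_f$ differ by $o(1)$ as $L\to\infty$, uniformly in the media.*

*Proof.* The Fourier transform of $\mu_f$ is $\langle e^{y\cdot\nabla_\parallel}e^{itM}f,f\rangle$. By finite speed of propagation, it is the same for both media when $|t|\le L/4$ and $L$ is large. The Fourier transform of $\chi$ is integrable. ∎

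**Lemma 2.3.** *If $\epsilon=I$ for $|x|\ge L$, then $d\mu_f\le g_L\,dk\,d\omega$ on $\mathcal Z$, where*
$$g_L(z)=\max\frac{|\langle\hat f(k),u\rangle|^2}{|\psi(L)|^2}$$
*and the maximum is over the non-zero even or odd solutions $u$ at $z$.*

*Proof.* On $[-L,L]$, the function $w=(M(k)-\omega-i\eta)^{-1}\hat f(k)$ solves an inhomogeneous version of (2.3) with the boundary conditions $\psi_w^-(L)=\psi_w^+(-L)=0$. For $\eta=0$, the homogeneous problem has only the zero solution, since its constant flux is $\ge0$ at $L$ and $\le0$ at $-L$. Thus $w$ has a limit as $\eta\downarrow0$, locally uniformly in $\omega$.

Write $\psi^{\rm out}=(\psi^+(L),\psi^-(-L))$. By Stone's formula and (2.2), the density of $\mu_f$ is
$$\pi^{-1}\operatorname{Im}\langle w,\hat f\rangle=(2\pi)^{-1}|\psi_w^{\rm out}|^2 .$$
For a homogeneous solution $u$, (2.2) gives $\langle\hat f,u\rangle=-i(\psi^{\rm out})^*\psi_w^{\rm out}$. The map $u\mapsto\psi^{\rm out}$ is bijective, again by conservation of flux. Hence
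$$|\psi_w^{\rm out}|^2=\max_u|\langle\hat f,u\rangle|^2/|\psi^{\rm out}|^2.$$
Even and odd solutions have orthogonal vectors $\psi^{\rm out}$, and for each of them $|\psi^{\rm out}|=|\psi(L)|$. So this maximum is at most $2g_L$. ∎

## 3 The Absolutely Continuous Spectrum

We use the following case of Mourre's theorem [12]. Let $T,A$ be self-adjoint, let $e^{iaA}$ preserve $D(T)$, and let $e^{-iaA}Te^{iaA}-T$ be bounded and $C^2$ in $a$ in norm. If
$$1_\Delta(T)\,i[T,A]\,1_\Delta(T)\ge\kappa1_\Delta(T)$$
for an open interval $\Delta$ and some $\kappa>0$, then $T$ is purely absolutely continuous in $\Delta$.

*Proof of Theorem B.* Since $(E,H)\mapsto(E,-H)$ reverses the sign of $M$, we consider positive frequencies. Fix a ray in the $k$-plane and rotate it to $k=(r,0)$. Along it $M(r)=M(0)+rM'$, where $M'$ is bounded and
$$\langle M'u,u\rangle=2\operatorname{Re}\int(E_3\overline{H_1}-E_1\overline{H_3})\,dx .$$

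Fix $r_0,\omega_0>0$ and put $p=r_0/\omega_0$. Let $\|u\|=1$ and $\|(M(r_0)-\omega_0)u\|\le\eta\le\omega_0/2$. Then (2.1) holds up to $O(\eta)$ in $L^2$, so
$$\langle M'u,u\rangle\ge cp\,(\|E_3\|^2+\|H_3\|^2)-C\delta_\epsilon-O(\eta).$$
Here and below, $c$ and $C$ depend only on $\epsilon_{\min},\epsilon_{\max}$. With $\nabla_k=(\partial_x,ir_0,0)$, integration by parts gives
$$\langle M(r_0)u,u\rangle=2\operatorname{Im}\int\Big((\nabla_k\times E)_3\overline{H_3}+E_3\overline{(\nabla_k\times H)_3}\Big)dx .$$
Thus $\omega_0\le C\omega_0(\|E_3\|+\|H_3\|)$. If $p>C\delta_\epsilon$, with $C$ large enough, and $\eta$ is small, it follows that $\langle M'u,u\rangle\ge\kappa>0$ for all such $u$.

Choose a smooth $\phi$ with $0\le\phi'\le1$, $\phi(s)=s$ for $|s-r_0|\le\eta'$, and $\phi'(s)=0$ for $|s-r_0|\ge2\eta'$. Put
$$T(s)=M(\phi(s))+s-\phi(s),\qquad T=\int_{\mathbb R}^\oplus T(s)\,ds,\qquad A=i\partial_s .$$
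Then $i[T,A]=\phi'M'+1-\phi'$. Let $\Delta=(\omega_0-\eta',\omega_0+\eta')$. For small $\eta'$ and $|s-r_0|\le2\eta'$, the preceding estimate applies to all unit vectors in $\operatorname{Ran}1_\Delta(T(s))$. For other $s$ the commutator equals $1$. So Mourre's theorem applies to $T$.

In particular, the direct summand $\int^\oplus_{|r-r_0|<\eta'}M(r)\,dr$ is absolutely continuous in $\Delta$. A countable covering, followed by integration over the rays, completes the proof. ∎

## 4 Slabs with Prescribed Transfer Matrices

It is essential that the exponents in this section depend neither on $K$ nor on the accuracy. Their values are unimportant.

### 4.1 Control of the Polarization

We regard a block diagonal matrix $\operatorname{diag}(U_+(z),U_-(z))$ as a single $2\times2$ matrix function of the wave vector $\xi=\omega\mathbf n_\pm$. Thus $K$ corresponds to a compact set $\widehat K\subset\{\xi_2>0\}$, and vacuum of thickness $\ell$ acts as the scalar $e^{i\xi_1\ell}$.

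Let $\mathbf a_1,\dots,\mathbf a_6$ be the vectors
$$\mathbf e_2,\quad\mathbf e_2+\mathbf e_3,\quad\mathbf e_3,\quad\mathbf e_1+\mathbf e_2,\quad\mathbf e_1-\mathbf e_2,\quad\mathbf e_1+\mathbf e_3,$$
and let $Y_j=Y(\mathbf a_j\mathbf a_j^\top)$.

**Lemma 4.1.** *Let $\tilde Y_j$ be $\mathfrak u(2)$-valued, with $\tilde Y_j=Y_j+O(1/N)$ in $C^\infty$ near $\widehat K$. Let $X$ be $\mathfrak{su}(2)$-valued and of class $\mathcal S_N$ near $\widehat K$. Then $e^X$ is $\equiv$, on $\widehat K$, a product of $\lfloor N^{28}\rfloor$ factors $\exp(t\tilde Y_j)$ with constants $|t|\le1$.*

*Proof.* Call such a factor a *unit factor*. The eigenvalues of $Y_j$ differ by $i\theta_j$, where
$$\theta_j(\xi)=\frac{|\xi\times\mathbf a_j|^2}{2|\xi_1|}>0 .$$
The six numerators span the quadratic forms on $\mathbb R^3$. So there is a linear map $\mathcal L$ with $\mathcal L\theta(\xi)=\operatorname{sign}(\xi_1)\xi$, and this function is injective for $\xi_2>0$. If $\tilde\theta_j$ belongs to $\tilde Y_j$, then $\mathcal L\tilde\theta$ is therefore a diffeomorphism near $\widehat K$, with bounds uniform in $N$. Fix $t_0\in(0,1]$ with $t_0\theta_j<3$ there.

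Let $\Pi_j$ be the orthogonal projection of $\mathfrak u(2)$ onto the range of $\operatorname{ad}\tilde Y_j$, and put $A_j(t)=\operatorname{Ad}\exp(t\tilde Y_j)$. Then
$$C_j(t):=\tfrac12\big(A_j(t)+A_j(-t)\big)-1=(\cos t\tilde\theta_j-1)\Pi_j,$$
$$D_j:=\tfrac12\big(A_j(t_0)-A_j(-t_0)\big)=\frac{\sin t_0\tilde\theta_j}{\tilde\theta_j}\operatorname{ad}\tilde Y_j .$$
Define $Z_0=\Pi_1\cdots\Pi_6D_1\tilde Y_2$, $Z_1=D_1Z_0$ and $Z_2=D_2Z_0$.

We claim that these form a frame of $\mathfrak{su}(2)$, uniformly in $N$. It suffices to check this for $\tilde Y_j=Y_j$. The vectors $V_\pm^\top\mathbf a_1$ and $V_\pm^\top\mathbf a_2$ are neither parallel nor orthogonal, so $[Y_1,Y_2]$ is a non-zero real antisymmetric matrix. Every $\Pi_j$ fixes it, because $iY_j$ is real symmetric. Its brackets with $Y_1$ and $Y_2$ span its orthogonal complement in $\mathfrak{su}(2)$, which proves the claim.

Hence $X=\sum_{l=0}^2F_l(\tilde\theta)Z_l$ on $\widehat K$, with real $F_l\in C_c^\infty((0,\pi/t_0)^6)$ of class $\mathcal S_N$. Since $F_l$ vanishes on the coordinate hyperplanes, its cosine series can be written as
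$$F_l(\theta)=\sum_{n\in\mathbb N^6}c_{l,n}\prod_j(\cos n_jt_0\theta_j-1),\qquad|c_{l,n}|\le C_r\min\{1,(N/|n|)^r\}$$
for every $r$. Consequently
$$F_l(\tilde\theta)Z_0\equiv\sum_{|n|\le N^2}c_{l,n}\,C_1(n_1t_0)\cdots C_6(n_6t_0)D_1\tilde Y_2 .$$
Applying $D_l$ for $l=1,2$, we obtain $X\equiv\sum_aX_a$. The sum has $O(N^{12})$ terms $X_a=c_ag_a\tilde Y_2g_a^{-1}$, where the $c_a$ are bounded real constants and each $g_a$ is a product of $O(N^2)$ unit factors.

By Suzuki's product formulas [19], for every $r$ there is a product of exponentials $\exp(ctX_a)$ which agrees with $\exp(t\sum X_a)$ to order $r$ in $t$. The coefficients $c$ are real, independent of the matrices and bounded by $C_r$, and each $X_a$ occurs at most $C_r$ times. All factors are unitary, so the error is $O((N^{12}t)^{r+1})$.

Take $1/t=\lceil N^{13}\rceil$ and repeat the product $1/t$ times. The total error is $O(N^{12-r})$. Since $\exp(ctX_a)=g_a\exp(ctc_a\tilde Y_2)g_a^{-1}$, we have used $O(N^{27})$ unit factors. Add factors with $t=0$ to reach the stated number. ∎

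A layer realizes a unit factor only up to $O(h)$, and it has no exact inverse among slabs. The next proof removes this error.

**Proposition 4.2.** *For large $N$ there is a real function $\phi(\xi)$, bounded in $C^\infty$ uniformly in $N$, with the following property. For every $X$ as in Lemma 4.1, there is a reflectionless slab of thickness $\ell=N^{115}$ whose transfer matrix is $\equiv e^{i\xi_1\ell+i\phi}e^X$ on $\widehat K$.*

*Proof.* Let $h=N^{-57}$. We divide each transfer matrix by the vacuum factor for the same thickness, and we drop the errors $O(h^\infty)$ of Lemma 2.1. The layer $(hG,h,(1+t)/h)$, $|t|\le1$, then has the matrix
$$g(G)\exp\big(tY^h(G)\big),\qquad g(G)=e^{2Y(G)}+O(h),\quad Y^h(G)=Y(G)+O(h)\quad\text{in }C^\infty. \tag{4.1}$$
We call the layer with $t=0$ the *letter* $G$, and a concatenation of letters a *word*. If $w$ is a word, $\bar w$ denotes the reversed word with each $G$ replaced by $-G$.

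Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Lemma 4.1 with $\tilde Y_j=Y_j$ gives words $w_l$, of at most $N^{28}$ letters $\frac t2\mathbf a_j\mathbf a_j^\top$, whose matrices are $i\sigma_l+O(hN^{28})$. Form a word from the six pairs of letters $\mathbf a_j\mathbf a_j^\top,-\mathbf a_j\mathbf a_j^\top$, followed by $w_1,\bar w_1,w_2,\bar w_2,w_3,\bar w_3$. Its matrix is
$$W_0=e^{i\phi_0}e^{X_0},\qquad X_0\in\mathfrak{su}(2),\quad|X_0|=O(N^{-29}).$$
Moreover $\phi_0=O(N^{-29})$ in $C^\infty$, because determinants multiply and the traces of the $Y(G)$ cancel. The word has three initial segments with matrices $P_l=i\sigma_l+O(N^{-29})$.

If a word has matrix $W$ and an initial segment with matrix $P$, then moving that segment to the end produces exactly $PWP^{-1}$. We may therefore define words recursively, each beginning with its predecessor, with matrices
$$W_{n+1}=(P_3W_nP_3^{-1})(P_2W_nP_2^{-1})(P_1W_nP_1^{-1})W_n .$$
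Write $W_n=e^{i4^n\phi_0}e^{X_n}$. Every traceless $X$ satisfies $X+\sum_l\sigma_lX\sigma_l=0$. Hence
$$|X_{n+1}|\le C(N^{-29}+|X_n|)\,|X_n| .$$
For $n=\lfloor\log_4N\rfloor$ we obtain $W_n\equiv e^{i4^n\phi_0}$, with $O(N^{29})$ letters.

In this word, change the plateau of the first letter of the $j$-th initial pair by $t/h$. By (4.1), the matrix becomes $W_n\exp(t\tilde Y_j)$. Here $\tilde Y_j$ is $Y^h(\mathbf a_j\mathbf a_j^\top)$ conjugated by the matrix of the preceding pairs, so $\tilde Y_j=Y_j+O(h)$ in $C^\infty$. Thus every unit factor is realized up to the same scalar $e^{i4^n\phi_0}$ and an error $\equiv0$.

Now apply Lemma 4.1. The function $\phi=\lfloor N^{28}\rfloor4^n\phi_0$ is bounded in $C^\infty$ and independent of $X$. The slab has $O(N^{57})$ layers and thickness $O(N^{114})$. Add vacuum to reach thickness $N^{115}$. ∎

### 4.2 Cancellation of Diffraction

The remaining factor $e^{\pm i\omega q(p)\ell}$ describes propagation and spreading along the layers. We cancel it using crystals that have an optic axis just outside the cone $|p|\le R$. Fix $m=350$.

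**Lemma 4.3.** *If $c_0$ is small enough, there are real symmetric matrices $G_1,\dots,G_d$ with $|G_j|\le2\delta$ such that the following holds for each sign $\pm$.*

*The matrix $Q_\pm(I+G_j,p)$ has distinct eigenvalues $\lambda_j(p)+s\,\Delta_j(p)$, $s\in\{1,-1\}$, for $|p|\le R$. For all $|p_0|\le R$ and $\vartheta\in[0,1]$ there are numbers $\varsigma_j\in[-1,1]$ such that*
$$\vartheta(q-1)+\sum_{j=1}^d(\lambda_j-1+\varsigma_j\Delta_j) \tag{4.2}$$
*vanishes at $p_0$ together with all derivatives of order at most $m$.*

*Proof.* Fix $\zeta_0\in\mathbb R^2$ with $|\zeta_0|\le1$. We claim that the $m$-jets at $\zeta_0$ of the functions $\zeta\mapsto|\zeta-y|$, $2<|y|<3$, span all $m$-jets.

Otherwise a non-zero operator $D(\partial)$ with constant coefficients annihilates $|\zeta|$ on an open set. By analyticity it does so on $\mathbb R^2\setminus\{0\}$. Taking Fourier transforms, $D(i\eta)|\eta|^{-3}$ agrees with a polynomial for $\eta\neq0$. This is impossible, since $|\eta|$ is not a rational function. By compactness, a finite set $\mathcal Y$ of points $y$ suffices for all $\zeta_0$.

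Put $\Xi(y)=\begin{pmatrix}y_2&y_3\\y_3&-y_2\end{pmatrix}$. As the matrices $G_j$ we take
$$\kappa\delta(\mathbf e_1\mathbf e_2^\top+\mathbf e_2\mathbf e_1^\top)+\delta^2\mathbf e_2\mathbf e_2^\top+(0\oplus B),\qquad B=\delta R\,\Xi(y),\quad y\in\mathcal Y,\ \kappa\in\{1,-1\}.$$
Regard $Q_\pm-qI$ as an analytic function of independent variables $(\delta,B,p)$. It vanishes for $\delta=0$, $B=0$. It also vanishes for $B=0$, $p=0$: there (2.1) gives $E_1=-\kappa\delta E_2$, so $\epsilon E$ and $E$ have the same tangential part. Taylor's formula and (2.5) yield
$$Q_\pm-qI=\tfrac12B\mp\tfrac12\kappa\delta\big(p_2I+\Xi(p)\big)+O(\delta^2R)$$
for complex $|p|\le2R$.

Set $p=R\zeta$. Since $q-1=O(R^2)$, $R=c_0\delta$ and $\delta\le c_0$, Cauchy's estimates give, in $C^m(|\zeta|\le1)$,
$$\frac{q-1}{\delta R/2}=O(c_0),\qquad\frac{\lambda_j-1}{\delta R/2}=\mp\kappa\zeta_2+O(c_0),\qquad\frac{\Delta_j}{\delta R/2}=|y\mp\kappa\zeta|+O(c_0),$$
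with absolute constants. The terms $\kappa\zeta_2$ cancel in the sum over $j$. For small $c_0$, the map from $(\varsigma_j)$ to the $m$-jet of $\frac2{\delta R}\sum\varsigma_j\Delta_j$ has a uniformly bounded right inverse. So we can choose $\varsigma_j=O(c_0)$. ∎

A vector $v\in\mathbb C^4$ is *balanced* if $|v^+|=|v^-|=1$. The *core* of a cube is the concentric cube obtained by scaling with the factor $1-1/N$.

**Proposition 4.4.** *Let $N^{m-1}\le\tau\le N^m$. Consider a family of cubes of side $N^{-2}$ in $K$ with disjoint interiors, and balanced vectors $v,w$ of class $\mathcal S_N$ on each cube. For large $N$ there are two reflectionless slabs of thickness at most $2\tau$ whose transfer matrices satisfy*
$$T_0v\equiv T_1v\equiv e^{i\omega\tau J}w\ \text{ on the cores},\qquad T_1\equiv JT_0\ \text{ on $K$ outside the cubes}.$$

*Proof.* We use Proposition 4.2 with $N^3$ in place of $N$ and call its slabs *elementary*. They have thickness $N^{345}$.

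*1) Converters.* Given two unit vectors in $\mathbb C^2$ of class $\mathcal S_N$ on a cube, there is a unique matrix in $SU(2)$ mapping the first to the second. It is of class $\mathcal S_N$, so it varies by $O(1/N)$ on the cube. Hence it equals $e^{X_1}e^{X_2}$, with $X_1$ constant and $X_2$ of class $\mathcal S_N$.

Multiply $X_1,X_2$ by a cut-off of class $\mathcal S_{N^3}$ which is supported in the cube and equals $1$ on its core. Sum over the cubes, for each of the two blocks. Up to their scalar factors, two elementary slabs thus map any balanced vector of class $\mathcal S_N$ to any other, on all cores at once. We call this pair a *converter*.

*2) The slab.* Let $l_0=\lceil\log_2\tau\rceil$. Take the layers
$$(G_j,\ 1/N,\ 2^{-l}\ell),\qquad 1\le j\le d,\quad 1\le l\le l_0,$$
with $\ell$ chosen below. Put a converter before each layer and after the last one, and add one further elementary slab.

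The number $n_0$ of elementary slabs is $O(\log N)$. Put $\ell_0=n_0N^{345}$ and $\ell=(\tau-\ell_0)/d$, so that $\vartheta:=\ell_0/\ell\le1$. The total thickness is at most $2\tau$.

*3) The phase.* Fix a cube, with centre $(p_0,\omega_0)$, and a block $\pm$. Take $\varsigma_j$ from Lemma 4.3 and choose signs $s_{jl}$ with
$$\Big|\varsigma_j-\sum_{l\le l_0}s_{jl}2^{-l}\Big|\le2^{-l_0}.$$
Let $b_{jl}(p)$ be a smooth unit eigenvector of $Q_\pm(I+G_j,p)$ for the eigenvalue $\lambda_j+s_{jl}\Delta_j$. By Lemma 2.1, the layer $(j,l)$ maps $(U^\uparrow_\pm)^{-1}b_{jl}$ to
$$\exp\big(\pm i\omega2^{-l}\ell(\lambda_j+s_{jl}\Delta_j)\big)\,U^\downarrow_\pm b_{jl}.$$
The vectors $(U^\uparrow_\pm)^{-1}b_{jl}$ and $U^\downarrow_\pm b_{jl}$ are of class $\mathcal S_N$. Starting from $v^\pm$, let the converters join them in succession.

The product of all scalar factors is $\exp(in_0\phi\pm i\omega(\tau+r(p)))$. Here $r$ is $\ell$ times (4.2), plus a function bounded in $C^\infty$. Since $\ell\le N^m$ and $|p-p_0|\le N^{-2}$,
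$$|\partial^\nu r|\le C_\nu\big(1+N^{m-2\max\{m+1-|\nu|,0\}}\big)\le C_\nu N^{|\nu|}.$$
So $e^{-in_0\phi\mp i\omega r}w^\pm$ is of class $\mathcal S_N$. We take it as the target of the last converter.

*4) The two versions.* For $T_0$, take $X=0$ in the final elementary slab. For $T_1$, take $X=0$ on the block $+$ and $X=i\pi(1-\varphi)\sigma_3$ on the block $-$, where $\varphi$ is the sum of the cut-offs. Then $e^X=I$ on the cores and $e^X=J$ outside the cubes. The scalar factor is the same in both cases. ∎

### 4.3 Weak Mirrors

Fix a real $\beta\in C_c^\infty(0,1)$ with $|\beta|\le1$ whose Fourier transform has no real zero. A translate of $e^{-x^2}(\beta_1*\beta_1)$, with $\beta_1$ a suitable even bump function, will do. The *mirror* of strength $\alpha$ is the slab $I+\alpha\beta(x)\mathbf e_3\mathbf e_3^\top$ on $[0,1]$.

**Lemma 4.5.** *On $K$, for small $\alpha>0$, the mirror has transfer matrix $F=Ue^B$. Here $U$ is block diagonal and unitary, $B$ is Hermitian and off-diagonal, and $\gamma:=|B|\ge c_K\alpha$. There are balanced vectors with*
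$$Fv_{\rm in}=e^{-\gamma}v_{\rm out},\qquad\{v_{\rm in},Jv_{\rm in}\}^\perp=\{v_{\rm out},Jv_{\rm out}\}^\perp=:\mathcal O,$$
*and $F$ maps $\mathcal O$ unitarily onto itself. The functions $\gamma/\alpha$, $v_{\rm in}$, $v_{\rm out}$ are bounded in $C^\infty$ uniformly in $\alpha$.*

*Proof.* We have $V_+^\top\mathbf e_3=V_-^\top\mathbf e_3$. Let $\mathbf f$ be this vector normalized, and let $\mathcal O=\{(\mathbf f,0),(0,\mathbf f)\}^\perp$. Formula (2.4) is exact here. It shows that $F$ acts on $\mathcal O$ like vacuum, and on $\mathcal O^\perp$ as a matrix $\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix}$ with $|a|^2-|b|^2=1$.

The function $b/\alpha$ is smooth up to $\alpha=0$. There its modulus is a positive multiple of $|\hat\beta(2\omega q)|\ne0$. The polar decomposition of $F$ gives the claim, with $\sinh\gamma=|b|$, $v_{\rm in}=(\mathbf f,-\frac{a\bar b}{|ab|}\mathbf f)$ and $v_{\rm out}=Uv_{\rm in}$. ∎

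## 5 The Point Spectrum

### 5.1 The Inductive Step

Put $b=4(m+3)+3$. For a solution $u$, let $\mathcal N(L)=\int_{-L}^L(\epsilon E\cdot\overline E+|H|^2)\,dx$.

**Definition 5.1.** A *state* $\mathsf S$ consists of a slab on $[0,L]$ and finitely many disjoint *cells*. A cell is a square in $\mathcal Z$ lying in a plane $\omega=\text{const}$. It carries a constant even or odd unit initial vector, which defines the *marked solution* $\psi$ at each of its points. We require:

- (S1) the cells have side at least $1/L$, and their frequencies lie in $2^{-j}\mathbb Z$ for some $j$ with $2^j\le L$;
- (S2) $\max|\psi(L)|\le2\min|\psi(L)|$ on each cell;
- (S3) $|\psi(L)|^2\le L^{-b}\mathcal N(L)$ on each cell.

A family of *boxes* for $\mathsf S$ is a finite, possibly empty, family of disjoint cubes of side at least $1/L$, at distance at least $1/L$ from the cells. Each box carries a marked solution in the same way, and we require (S2) on it.

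**Proposition 5.2.** *For each $K$ there is $\alpha_K>0$, which may be taken as small as we wish, and there is $L_K$, with the following property. Let $\mathsf S$ be a state with $L\ge L_K$, whose cells and boxes lie in $K$. Put $N=L^4$ and $L'=N^{m+3}$, fix $\tau\in2\pi\cdot2^{\mathbb N}\cap[N^{m-1},N^m]$, and let $\alpha\in\{1/N,\alpha_K\}$.*

*Then the slab extends to a state $\mathsf S'$ on $[0,L']$ with two kinds of cells, both of which inherit their initial vectors.*

- *Old cells lie in the cells of $\mathsf S$ and cover all but a fraction $L^{-3}$ of each.*
- *New cells are the sections, by the planes $\omega\in\frac{2\pi}\tau\mathbb Z$, of disjoint cubes of side $(1-1/N)N^{-2}$ which cover all but a fraction $L^{-3}$ of each box.*

*Moreover:*

*(a) On all cells, $\mathcal N(L')-\mathcal N(L)\le C_K\alpha^{-1}\tau|\psi(L)|^2$. On old cells, $\mathcal N(L')\le(1+L^{-3})\mathcal N(L)$.*

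*(b) On all cells, every solution $\tilde\psi$ with $\psi^*J\tilde\psi=0$ satisfies*
$$\operatorname{dist}(\tilde\psi(L'),\mathbb C\psi(L'))\ge(1-L^{-1})\operatorname{dist}(\tilde\psi(L),\mathbb C\psi(L)).$$

*(c) Suppose that $\alpha=1/N$ and there are no boxes. At points of $K$ at distance at least $1/N$ from the cells of $\mathsf S$, every solution satisfies*
$$\big||\psi(L')|-|\psi(L)|\big|\le N^{-1/5}|\psi(L)|,\qquad\max_{[L,L']}|\psi|\le C|\psi(L)|,$$
*with an absolute constant $C$.*

*Proof.* *1) Regularity of the data.* By Gronwall's inequality, $|\psi(L)|\le e^{CL}$ on a fixed complex neighbourhood of $K$, and $|\psi(L)|\ge e^{-CL}$ on $K$.

Every point of a cell or box lies in a square or cube of side $1/L$ contained in it. On that set, a Taylor polynomial of degree $O(L)$ approximates $\psi(L)$ and its derivatives to within $C_\nu e^{-CL}$. Markov's inequality states that $\|P'\|_\infty\le2n^2\ell^{-1}\|P\|_\infty$ for a polynomial of degree $n$ on an interval of length $\ell$. Together with (S2), it gives
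$$|\partial^\nu\psi(L)|\le C_\nu L^{3|\nu|}|\psi(L)| \tag{5.1}$$
for derivatives along the cell or box. Hence $v=\psi(L)/|\psi^+(L)|$ is balanced and of class $\mathcal S_N$.

Tile each box, up to a boundary strip, by cubes of side $N^{-2}$. Tile each cell likewise by squares. Thicken these symmetrically to cubes, on which we extend $v$ independently of $\omega$. All the cubes have disjoint interiors. The new cells are the stated sections of the cores in the boxes, and the old cells are the middle sections of the other cores. The discarded fraction is $O(1/N)$, and (S1) holds for $\mathsf S'$.

*2) The extension.* We apply Proposition 4.4 and Lemma 4.5 on a fixed compact neighbourhood of $K$. They give a slab $T_{\rm in}$ with $T_{\rm in}v\equiv e^{i\omega\tau J}v_{\rm in}$ on the cores. They also give slabs $T_0,T_1$ with $T_tv_{\rm out}\equiv e^{i\omega\tau J}v_{\rm in}$ on the cores and $T_1\equiv JT_0$ outside the cubes.

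Let $n=\lceil b\log L'/(c_K\alpha)\rceil$. Append the slab with transfer matrix
$$T=(T_{t_n}F)\cdots(T_{t_1}F)\,T_{\rm in},$$
where the indices $t_j\in\{0,1\}$ are chosen in step 4. Its thickness is at most $N^{m+2}$. Add vacuum up to $L'$. Since $e^{n\gamma}\le N^{C_K}$, errors which are $\equiv0$ remain so in this product.

*3) On the cells.* Here $e^{i\omega\tau J}=I$. After $j$ mirrors and the slabs following them, $v$ has become $\equiv e^{-j\gamma}v_{\rm in}$. In particular,
$$|\psi(L')|=(1+o(1))e^{-n\gamma}|\psi(L)|\le2(L')^{-b}|\psi(L)| .$$
Since $\nabla(n\gamma)=O(\log N)$, this and (5.1) give (S2) for $\mathsf S'$. Since $\mathcal N(L')\ge c|\psi(L)|^2$, we also obtain (S3).

The added energy is at most
$$C\Big(\tau\sum_{j\ge0}e^{-2j\gamma}+(L')^{1-2b}\Big)|\psi(L)|^2,$$
which gives the first bound in (a). The second follows from $C_K\alpha^{-1}\tau\le L'=L^{b-3}$ and (S3) for $\mathsf S$.

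For (b), write $\tilde\psi(L)=cv+w$ with $w\in\{v,Jv\}^\perp$. Up to errors $\equiv0$, the matrix $T_{\rm in}$ maps $\{v,Jv\}^\perp$ unitarily onto $\mathcal O$, and $F,T_0,T_1$ map $\mathcal O$ unitarily onto itself. The direction of $Tv$ is $\equiv$ that of $v_{\rm in}$, which is orthogonal to $\mathcal O$. This proves (b).

*4) Outside the cubes.* Let $\alpha=1/N$, and let $W\equiv T_0U$ be block diagonal and unitary. Then $T_tF\equiv J^tWe^B$. Since $J$ commutes with $W$ and anticommutes with $B$, the matrix $T$ is, up to unitary factors on either side, $\equiv$ the ordered product of
$$\exp(r_jW^{-j}BW^j),\qquad r_j=(-1)^{t_1+\dots+t_j},\qquad0\le j<n .$$

Choose the $t_j$ so that $(r_j)$ is the Rudin–Shapiro sequence. It satisfies $|\sum_{j<l}r_je^{ij\theta}|\le5\sqrt l$ for all $l$ and all real $\theta$ [16]. Diagonalizing $W$ shows that any sum of consecutive exponents is $O(\gamma\sqrt n)$.

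We have $\gamma=O(1/N)$ and $n=O(N\log N)$. A group of at most $l=\lceil N^{3/4}\rceil$ consecutive factors therefore equals
$$I+O(\gamma\sqrt n+l^2\gamma^2)=I+O(N^{-1/2}\log N).$$
There are $O(N^{1/4}\log N)$ groups, so every partial product is $I+o(N^{-1/5})$. This proves (c). ∎

Fix compact sets $K_i\subset\operatorname{int}K_{i+1}$ exhausting $\mathcal Z$. We may assume that $\alpha_{K_i}\le\delta/i$ and that $L_{K_i}$ increases to infinity. A state is *admissible* if, for some $i$, its cells lie in $K_i$ and $L\ge L_{K_i}$. We use two kinds of steps, and both preserve admissibility.

- A *transparent step* has no boxes, $\alpha=1/N$, and $K=K_i$ for the largest $i$ with $L_{K_i}\le L$. It can be applied to every admissible state.
- A *trapping step of level $i$* has $K=K_i$ and $\alpha=\alpha_{K_i}$.

An infinite sequence of steps starting at $\mathsf S$ defines a medium on $\mathbb R$, which we call a *continuation* of $\mathsf S$.

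### 5.2 The Trapped Energy

Fix $f\in C_c^\infty(\mathbb R^3)^6$ and $0\le\chi\in C_c^\infty(\mathcal Z)$. We consider states for which $f$ is supported in $|x_1|<L$. Define, using the marked solutions $u$,
$$\mathfrak m(\mathsf S)=\sum_{\rm cells}\int\chi\,\frac{|\langle\hat f(k),u\rangle|^2}{\mathcal N(L)}\,dk .$$
Let $\mathcal D\subset\mathcal Z$ be the set where $\omega$ is a dyadic rational.

**Lemma 5.3.** *After any number of steps from $\mathsf S$, the cells descended from those of $\mathsf S$ contribute at least $\mathfrak m(\mathsf S)-CL^{-2}$ to $\mathfrak m$. Every continuation of $\mathsf S$ satisfies*
$$\int_{\mathcal D}\chi\,d\mu_f\ge\mathfrak m(\mathsf S)-CL^{-2}.$$
*The constant $C$ depends only on $f$ and $\chi$.*

*Proof.* The integrand is bounded, by the Cauchy–Schwarz inequality. By (S1), the cells meeting $\operatorname{supp}\chi$ lie in $O(L)$ planes. One step removes a fraction at most $L^{-3}$ of each cell and increases $\mathcal N$ by a factor at most $1+L^{-3}$. The loss is therefore $O(L^{-2})$, and so is its sum over all later steps.

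At a point that is never discarded, $\mathcal N(\infty)<\infty$ by Proposition 5.2(a). There the marked solution is an eigenfunction of $M(k)$. The last claim follows by dominated convergence. ∎

In particular, $\mathfrak m$ is bounded on admissible states.

**Lemma 5.4.** *Let $\mathsf S_1,\mathsf S_2,\dots$ arise by transparent steps, with lengths $L_n$. Let $\Gamma$ be the compact set of points which lie in a cell of every $\mathsf S_n$. Then $\mathfrak m(\mathsf S_n)$ has a limit $\mathfrak m_\infty$, and $g_{L_n}$ converges locally uniformly on $\mathcal Z\setminus\Gamma$ to a function $g$. The resulting medium satisfies*
$$\int\chi\,d\mu_f\le\mathfrak m_\infty+\int_{\mathcal Z\setminus\Gamma}\chi g\,dk\,d\omega .$$

*Proof.* On a compact subset of $\mathcal Z\setminus\Gamma$, Proposition 5.2(c) applies to all but finitely many steps. Uniformly on this set and in the unit initial vector, we therefore have
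$$\sup_{x\ge0}|\psi(x)|\le C,\qquad|\psi(L_n)|\to a_\psi>0, \tag{5.2}$$
where $a_\psi$ is continuous in $z$ and in the initial vector. Thus $g_{L_n}\to g=\max|\langle\hat f,u\rangle|^2/a_\psi^2$. Applying Lemmas 2.2 and 2.3 to the media truncated at $\pm L_n$ gives $d\mu_f\le g\,dk\,d\omega$ on $\mathcal Z\setminus\Gamma$.

At a point of $\Gamma$, the marked solution $\psi$ is in $L^2$. Any $L^2$-solution $\tilde\psi$ tends to zero at infinity, so $\psi^*J\tilde\psi=0$. By Proposition 5.2(b) and $\prod(1-L_n^{-1})>0$, it is a multiple of $\psi$. Hence the marked solution spans the eigenspace. Dominated convergence gives $\int_\Gamma\chi\,d\mu_f=\lim\mathfrak m(\mathsf S_n)$. ∎

### 5.3 Completeness of the Eigenfunctions

**Proposition 5.5.** *Let $\mathsf S$ be admissible, let $f,\chi$ be as above, and let $\eta>0$. Suppose that $K_i$ contains $\operatorname{supp}\chi$ and the cells of $\mathsf S$. Then finitely many transparent steps and trapping steps of level $i$ lead to a state all of whose continuations satisfy*
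$$\int_{\mathcal Z\setminus\mathcal D}\chi\,d\mu_f\le\eta .$$

*Proof.* Let $\eta'>0$. After some transparent steps, we may assume that $L\ge L_{K_i}$, that $f$ is supported in $|x_1|<L$, and that $CL^{-2}\le\eta'$ in Lemma 5.3.

Let $\mathfrak m^*<\infty$ be the supremum of $\mathfrak m$ over all states reachable by the allowed steps. Choose such a state $\mathsf S_1$ with $\mathfrak m(\mathsf S_1)\ge\mathfrak m^*-\eta'$, and continue it by transparent steps as in Lemma 5.4. Then
$$\mathfrak m_\infty\ge\mathfrak m^*-2\eta'. \tag{5.3}$$
We claim that, with a constant $c_i>0$ independent of $\eta'$ and $\mathsf S_1$,
$$\mathfrak m^*\ge\mathfrak m_\infty+c_i\int_{\mathcal Z\setminus\Gamma}\chi g\,dk\,d\omega. \tag{5.4}$$

Take finitely many disjoint cubes in $\{\chi>0\}\setminus\Gamma$. On each, choose an even or odd unit initial vector, and suppose that $\max a_\psi<2\min a_\psi$ there. For large $n$ these cubes are boxes for $\mathsf S_n$. Apply a trapping step of level $i$ to $\mathsf S_n$, and call the result $\mathsf S_n'$.

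By (5.2), we have $\mathcal N(L_n)=O(L_n)\le\tau|\psi(L_n)|^2$ on the boxes for large $n$. Proposition 5.2(a) then gives
$$\mathcal N(L_n')\le\big(1+C_{K_i}/\alpha_{K_i}\big)\,\tau\,|\psi(L_n)|^2$$
on the new cells. Their frequencies have spacing $2\pi/\tau$, which is much smaller than $N^{-2}$. Their contribution to $\mathfrak m(\mathsf S_n')$ is thus bounded below by a Riemann sum. Using Lemma 5.3 for the old cells, we obtain
$$\mathfrak m^*\ge\liminf_{n\to\infty}\mathfrak m(\mathsf S_n')\ge\mathfrak m_\infty+c_i\sum_{\rm boxes}\int\chi\,\frac{|\langle\hat f,u\rangle|^2}{a_\psi^2}\,dk\,d\omega,$$
where $1/c_i=2\pi(1+C_{K_i}/\alpha_{K_i})$.

Now exhaust $\{\chi>0\}\setminus\Gamma$ by small cubes, and use on each the initial vector which attains the maximum $g$ at its centre. This proves (5.4).

By (5.3), (5.4) and Lemma 5.4, the transparent continuation of $\mathsf S_1$ satisfies $\int\chi\,d\mu_f\le\mathfrak m_\infty+2\eta'/c_i$. By Lemmas 2.2 and 5.3, every continuation of $\mathsf S_n$ therefore satisfies
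$$\int\chi\,d\mu_f\le\mathfrak m_\infty+\frac{2\eta'}{c_i}+o(1),\qquad\int_{\mathcal D}\chi\,d\mu_f\ge\mathfrak m_\infty-o(1),$$
uniformly as $n\to\infty$. Take $\eta'=c_i\eta/4$ and $n$ large. ∎

*Proof of Theorem A.* Enumerate all triples $(f,\chi,\eta)$ in which $f$ runs through a countable subset of $C_c^\infty(\mathbb R^3)^6$ dense in $L^2$, $\chi$ through a sequence of cut-offs exhausting $\mathcal Z$, and $\eta$ through $1,\frac12,\frac13,\dots$

Start with a long vacuum slab and no cells. For the $j$-th triple, make one transparent step and then apply Proposition 5.5 with a level $i\ge j$. This defines a smooth medium with $|\epsilon-I|\le2\delta$. Each derivative of the profile added in a step is $O(1/N+\alpha)$, so all derivatives tend to zero at infinity.

By construction, $\mu_f(\mathcal Z\setminus\mathcal D)=0$ for a dense set of $f$. Hence $\mathsf P(\mathcal Z\setminus\mathcal D)=0$. The symmetry $(E,H)\mapsto(E,-H)$ sends $(k,\omega)$ to $(k,-\omega)$, and complex conjugation sends it to $(-k,-\omega)$. The line $k_2=0$ has measure zero. Therefore
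$$\mathcal H_{\rm loc}=\bigoplus_{\omega_0\ \rm dyadic}\operatorname{Ran}\mathsf P\big(\{|k|<c_0\delta|\omega_0|\}\times\{\omega_0\}\big),$$
and $M=\omega_0$ on each summand. This proves (a). A non-zero summand is a direct integral over a set of positive measure, so it has infinite dimension.

The medium contains arbitrarily thick intervals of vacuum. Let $|k_0|<|\omega_0|$, and cut off a vacuum plane wave with these parameters to large balls lying in the vacuum. This gives unit vectors $f_n$ with
$$(M-\omega_0)f_n\to0,\qquad(-i\nabla_\parallel-k_0)f_n\to0 .$$
So $\mathsf P(\Sigma)\ne0$ for every non-empty open set $\Sigma\subset\{|k|<|\omega|\}$. This proves the density in (b). Together with Theorem B it proves (d), once $c_0$ is so small that $C_0c_0<1$.

Finally, both statements in (c) hold for finite sums of eigenfunctions with dyadic eigenvalues. They extend to $\mathcal H_{\rm loc}$ because $e^{-itM}$ is unitary. ∎

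**Remark 5.6.** Odd fields have vanishing tangential electric part at $x_1=0$. Theorem A therefore also holds in the half-space $x_1>0$ bounded by a perfect conductor. By the standard description of bound states [15], part (a) also means that every orbit $e^{-itM}f$ with $f\in\mathcal H_{\rm loc}$ is precompact.
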